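# Continuous multiplicative spectral functionals on Banach and Jordan–Banach algebras are linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escolano, Peralta and Villena proved that a continuous function $f$ on a unital JB\*-algebra with $f(x)\in\sigma(x)$ and $f(U_xy)=f(x)^2f(y)$ is linear. They asked whether this holds on every unital complex Jordan–Banach algebra. We prove that it does. We also prove the corresponding conjecture for associative Banach algebras, which was known for Hermitian algebras. A bounded approximate identity suffices in place of a unit, but the statement fails on a maximal ideal of the disc algebra. The main proof uses a winding number argument to show that a Radon transform vanishes.

## 1. Introduction

Throughout, an *algebra* is either a complex associative Banach algebra or a complex Jordan–Banach algebra. In both cases we write the product as $xy$. We put $U_xy=xyx$ in the associative case and $U_xy=2x(xy)-x^2y$ in the Jordan case. The spectrum $\sigma(x)$ is the usual spectrum or the Jordan spectrum, computed in the unitization if there is no unit. We write $\lambda$ for $\lambda\mathbf 1$. A *character* is a nonzero multiplicative linear functional.

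A function $f:A\to\mathbb C$, not assumed linear, is *spectral* if $f(x)\in\sigma(x)$ for all $x$. The Gleason–Kahane–Żelazko theorem says that a linear spectral functional is multiplicative. We study the converse under either of the identities

$$
f(xy)=f(x)f(y)\qquad(x,y\in A),\tag{M}
$$

$$
f(U_xy)=f(x)^2f(y)\qquad(x,y\in A).\tag{U}
$$

### Previous results

All the results recalled here concern unital algebras.

Maouche [12] proved that a spectral function satisfying (M) on a Banach algebra agrees with a character on the principal component of the invertible group. He also gave a discontinuous nonlinear example on $C[0,1]$. When $f$ is continuous, linearity has been proved for:

- von Neumann algebras, by Touré, Schulz and Brits [15];
- $C(X)$, by Touré and Brits [14];
- C\*-algebras, by Brits, Mabrouk and Touré [3];
- Hermitian Banach \*-algebras, by Mabrouk, Alahmari and Brits [11].

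Brits, Hassen and Touré [2] showed that on Hermitian algebras it suffices to assume continuity, $f(\mathbf 1)=1$ and $f(x)f(y)\in\sigma(xy)$. They record the linearity of continuous multiplicative spectral functions on general Banach algebras as a conjecture. Bayati and Sady [1] obtained further results for certain Banach function algebras whose Choquet boundary is the whole character space.

In the Jordan setting, Escolano, Peralta and Villena [6] proved the analogue of Maouche's theorem. They then showed that a continuous spectral function satisfying (U) on a unital JB\*-algebra is linear [6, Theorem 4.3]. They asked about arbitrary unital Jordan–Banach algebras [6, Problem 1.3]. At the end of their paper they also asked about the non-unital case, including non-unital C\*-algebras and JB\*-algebras.

### New results

**Theorem 1.** *Let $A$ be a complex Banach algebra or Jordan–Banach algebra with a unit or, more generally, a bounded approximate identity. Every continuous spectral function $f:A\to\mathbb C$ satisfying (M) or (U) is linear and multiplicative.*

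Here a bounded approximate identity is a bounded net $(e_i)$ in $A$ with $e_ix\to x$ and $xe_i\to x$ for all $x$.

Theorem 1 needs no involution. It proves the conjecture above and completes the solution of [6, Problem 1.3]. It also covers all non-unital C\*-algebras and JB\*-algebras, since these have bounded approximate identities (see [7, §3.5]).

In the unital case, both (M) and continuity can be weakened. Products are bracketed from the left.

**Theorem 2.** *Let $A$ be a unital algebra and let $f:A\to\mathbb C$ satisfy*

$$
f(x_1)\cdots f(x_n)\in\sigma(x_1\cdots x_n)\qquad(n\ge1,\ x_1,\dots,x_n\in A).\tag{P}
$$

*There is a unique character $\psi$ that agrees with $f$ on all exponentials. If $x\in A$ and $\lambda\mapsto f(x+\lambda)$ is continuous on $\mathbb C$, then*

$$
f(x+\lambda)=\psi(x)+\lambda\qquad(\lambda\in\mathbb C).
$$

*In particular, $f$ is a character if and only if it is continuous on every line $x+\mathbb C\mathbf 1$.*

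Every spectral function satisfying (M) satisfies (P). Our proof uses (P) for arbitrarily large $n$. We do not decide whether the two-factor condition of [2] suffices on general Banach algebras.

Finally, the hypothesis on $A$ in Theorem 1 cannot be dropped.

**Theorem 3.** *Let $A_0$ be the algebra of functions in the disc algebra that vanish at $0$. There is a continuous spectral function $f:A_0\to[0,\infty)$ that satisfies (M) and (U) and has $f(h)>0$ for $h\neq0$. It does not agree with a linear functional on any nonempty open set.*

Theorems 1 and 3 answer the closing question of [6]. The C\*- and JB\*-theorems remain true without a unit. Maouche's theorem and its Jordan version fail without a unit, even for continuous $f$.

### Idea of the proof

Let $\psi$ be the character that agrees with $f$ on exponentials, and suppose $\psi(x)=0$. The defect $f(a-x)/a$ equals $1$ for large $|a|$.

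We test $f$ on the elements $1-we^{\tau x}$, whose spectra omit $1$. The zeros of $1-we^{\tau z}$ are equally spaced on a line. Factoring them out produces a Riemann sum for the integral of the logarithm of the defect along that line. The omitted value forces this integral to vanish. The support theorem for the Radon transform then shows that there is no defect.

## 2. Preliminaries

Let $A$ be a unital algebra, and write $D_R=\{z\in\mathbb C:|z|<R\}$. We use the following standard facts. For the Jordan case see [4, §4.1] or [6, §1].

**(F1)** The closed unital subalgebra $A_x$ generated by an element $x$ is a commutative associative Banach algebra. Its invertible elements are invertible in $A$. Hence exponentials are invertible, and $|\lambda|\le\|x\|$ for $\lambda\in\sigma(x)$.

**(F2)** If $R>\|x\|$, substitution in power series gives a unital homomorphism $h\mapsto h(x)$ from the holomorphic functions on $D_R$ into $A_x$. It sends $e^q$ to $e^{q(x)}$. Every character $\psi$ is continuous and satisfies $\psi(h(x))=h(\psi(x))$.

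**(F3)** The invertible elements form an open set. If $p$ and $q$ are invertible, then $U_p$ is bijective and $U_pq$ is invertible with inverse $U_{p^{-1}}q^{-1}$. Moreover, $\sigma(p^{-1})=\{1/\lambda:\lambda\in\sigma(p)\}$.

**(F4)** A real-linear spectral functional on $A$ is a character.

For associative algebras, (F4) combines Kowalski and Słodkowski [10, Lemma 2.1] with the Gleason–Kahane–Żelazko theorem [9, 16]. The Jordan case follows by restricting to each $A_x$ and polarizing [6, Lemma 3.4 and Theorem 3.2].

Under (M) or (U), the next lemma is due to Maouche [12] and to Escolano, Peralta and Villena [6]. We give a proof that also covers (P).

**Lemma 4.** *Let $A$ be unital. Suppose that $f$ satisfies (P), or that $f$ is spectral and satisfies (U). Then there is a unique character $\psi$ with $f(e^x)=e^{\psi(x)}=\psi(e^x)$ for all $x\in A$.*

*Proof.* In both cases $f$ is spectral. Thus $f(\mathbf 1)=1$ and

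$$
|f(y)-1|\le\|y-\mathbf 1\|\qquad(y\in A).
$$

Fix $x$ and put $\gamma(t)=f(e^{tx})$ for $t\in\mathbb R$. Then $\gamma(0)=1$ and $\gamma$ is continuous at $0$. Under (P) we have $\gamma(s)\gamma(t)\gamma(-s-t)=1$. Under (U) we have $\gamma(s+t)=\gamma(s/2)^2\gamma(t)$. Either identity, combined with its special case $t=0$, gives $\gamma(s+t)=\gamma(s)\gamma(t)$.

Hence there is a unique $\psi(x)\in\mathbb C$ such that

$$
f(e^{tx})=e^{t\psi(x)}\qquad(t\in\mathbb R).
$$

By uniqueness, $\psi$ is homogeneous over $\mathbb R$.

Let $\delta=\psi(x)+\psi(y)-\psi(x+y)$. Under (P) and (U), respectively, the number $e^{t\delta}$ belongs to the spectrum of

$$
(e^{tx}e^{ty})e^{-t(x+y)}\qquad\text{or}\qquad U_{e^{tx/2}}U_{e^{ty/2}}e^{-t(x+y)}.
$$

Both elements are $\mathbf 1+O(t^2)$ as $t\to0$. So $e^{t\delta}=1+O(t^2)$, and $\delta=0$. Thus $\psi$ is real-linear.

For real $t\ne0$, the element $(e^{tx}-e^{t\psi(x)})/t$ is not invertible. By (F3), neither is its limit $x-\psi(x)$ as $t\to0$. Hence $\psi$ is spectral, and it is a character by (F4). ∎

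We also need Helgason's support theorem [8, Chapter I, Theorem 2.6], in its compactly supported form. For convenience we recall the short moment proof, which can be found in Strichartz [13].

**Lemma 5.** *Let $u:\mathbb R^2\to\mathbb C$ be continuous with compact support, and let $\rho>0$. Suppose the integral of $u$ vanishes on every line at distance greater than $\rho$ from the origin. Then $u(a)=0$ for $|a|\ge\rho$.*

*Proof.* We may assume that $u$ is smooth. Indeed, convolution with a mollifier supported in $D_\varepsilon$ preserves the hypothesis with $\rho+\varepsilon$ in place of $\rho$, and we can let $\varepsilon\to0$ at the end.

Whenever $s>\rho\sqrt{1+\beta^2}$, we have $\int u(s+\beta y,y)\,dy=0$. Differentiating $k$ times at $\beta=0$ gives

$$
\frac{d^k}{ds^k}\int y^k u(s,y)\,dy=0\qquad(s>\rho).
$$

Each moment is therefore a polynomial in $s$ on $(\rho,\infty)$. It vanishes for large $s$, so it vanishes on the whole interval. By the Weierstrass approximation theorem, $u(s,y)=0$ for $s>\rho$. Rotations and continuity finish the proof. ∎

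## 3. A rigidity statement in one complex variable

For nonzero $\tau,w\in\mathbb C$, put

$$
Z(\tau,w)=\{a\in\mathbb C:we^{\tau a}=1\}.
$$

If $0<|w|<e^{-\rho|\tau|}$, then every $a\in Z(\tau,w)$ has $\operatorname{Re}(\tau a)>\rho|\tau|$, and hence $|a|>\rho$.

**Proposition 6.** *Let $\rho>0$. Let $u:\{|a|\ge\rho\}\to\mathbb C$ be continuous and vanish for large $|a|$. For $\tau\neq0$ and $0<|w|<e^{-\rho|\tau|}$, define*

$$
F_\tau(w)=(1-w)\exp\Big(\sum_{a\in Z(\tau,w)}u(a)\Big).
$$

1. *Each $F_\tau$ is continuous and nowhere zero, and $F_\tau(w)=1-w$ for small $|w|$.*
2. *If no $F_\tau$ takes the value $1$, then $u=0$.*

*Proof.* Write $\tau=t\bar\omega$ with $t>0$ and $|\omega|=1$. Write $w=e^{-ts-i\theta}$ with $s>\rho$ and $\theta\in\mathbb R$. Then

$$
Z(\tau,w)=\Big\{\omega\Big(s+i\,\frac{\theta+2\pi k}{t}\Big):k\in\mathbb Z\Big\}.
$$

Keep $\omega$ fixed. With the principal logarithm, we have $F_\tau(w)=\exp L_t(s,\theta)$, where

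$$
L_t(s,\theta)=\operatorname{Log}(1-e^{-ts-i\theta})+\sum_{k\in\mathbb Z}u\Big(\omega\Big(s+i\,\frac{\theta+2\pi k}{t}\Big)\Big).\tag{1}
$$

The sum is locally finite, and it vanishes for large $s$. So $L_t$ is continuous on $(\rho,\infty)\times\mathbb R$. It is also $2\pi$-periodic in $\theta$. This proves part 1.

Now suppose that no $F_\tau$ takes the value $1$. Then $L_t$ has no zeros. For fixed $t$, the winding number about $0$ of the closed curve

$$
[0,2\pi]\ni\theta\longmapsto L_t(s,\theta)
$$

is therefore independent of $s\in(\rho,\infty)$.

For large $s$ we have $L_t(s,\theta)=\operatorname{Log}(1-w)$ and $|\operatorname{Log}(1-w)+w|<|w|$. The curve then has the same winding number as $\theta\mapsto-e^{-ts-i\theta}$. Hence **the winding number is $-1$ for every $t>0$ and every $s>\rho$.**

Next fix $s>\rho$ and let $t\to\infty$. The first term in (1) tends to $0$ uniformly in $\theta$. The second term, multiplied by $2\pi/t$, is a Riemann sum of mesh $2\pi/t$ for the continuous compactly supported function $y\mapsto u(\omega(s+iy))$. Therefore

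$$
\frac{2\pi}{t}L_t(s,\theta)\longrightarrow I:=\int_{\mathbb R}u(\omega(s+iy))\,dy
$$

uniformly in $\theta$.

If $I\ne0$, then for large $t$ the rescaled curve lies in the disc $\{|\zeta-I|<|I|\}$, which omits $0$. Its winding number is then $0$, a contradiction. So $I=0$.

Since $\omega$ and $s>\rho$ were arbitrary, the integral of $u$ vanishes on every line at distance greater than $\rho$ from $0$. Extend $u$ continuously to $D_\rho$ in any way and apply Lemma 5. ∎

## 4. The unital case

We prove Theorem 2 and the unital case of Theorem 1 together. Let $A$ be unital and fix $x_0\in A$. Assume one of the following:

- **(a)** $f$ satisfies (P), and $\lambda\mapsto f(x_0+\lambda)$ is continuous.
- **(b)** $f$ is continuous and spectral, and satisfies (U).

Continuous spectral functions satisfying (M) fall under (a).

Let $\psi$ be the character from Lemma 4. Put $x=\psi(x_0)-x_0$, so that $\psi(x)=0$. It suffices to prove

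$$
f(a-x)=a\qquad(a\in\mathbb C),\tag{2}
$$

because the choice $a=\psi(x_0)+\lambda$ gives $f(x_0+\lambda)=\psi(x_0)+\lambda$.

**Step 1: the defect.** Define a continuous function on $\mathbb C\setminus\{0\}$ by

$$
m(a)=\frac{f(a-x)}a.
$$

If $|a|>\|x\|$, then $a-x$ is an exponential. Thus $f(a-x)=\psi(a-x)=a$, and $m(a)=1$.

Suppose, for a contradiction, that $m$ is not identically $1$. Then

$$
r=\sup\{|a|:a\neq0,\ m(a)\ne1\}
$$

satisfies $0<r\le\|x\|$. By continuity, $m(a)=1$ for $|a|\ge r$. By compactness of the circle $|a|=r$, there is $\rho\in(0,r)$ such that $|m(a)-1|<1$ for $|a|\ge\rho$.

Put $u=\operatorname{Log}m$ on $\{|a|\ge\rho\}$, and let $F_\tau$ be as in Proposition 6. We shall show that no $F_\tau$ takes the value $1$.

**Step 2: factorization.** Fix $R>\|x\|$. Let $\tau\ne0$ and $0<|w|<e^{-\rho|\tau|}$. The zeros of $1-we^{\tau z}$ are simple and form the set $Z(\tau,w)$. Let $a_1,\dots,a_n$ be those in $D_R$, where $n=0$ is allowed. There is a holomorphic function $q$ on $D_R$ such that

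$$
1-we^{\tau z}=(a_1-z)\cdots(a_n-z)e^{q(z)}\qquad(z\in D_R).
$$

Setting $z=0$ gives $a_1\cdots a_ne^{q(0)}=1-w$. By (F2), the following identity holds in $A_x$:

$$
1-we^{\tau x}=(a_1-x)\cdots(a_n-x)e^{q(x)}.\tag{3}
$$

Lemma 4 gives $f(e^{q(x)})=e^{q(\psi(x))}=e^{q(0)}$. Since $m=1$ outside $D_R$, we obtain

$$
f(a_1-x)\cdots f(a_n-x)\,f(e^{q(x)})=(1-w)\prod_{j=1}^n m(a_j)=F_\tau(w).\tag{4}
$$

**Step 3: $F_\tau(w)\in\sigma(1-we^{\tau x})$.** In case (a), this follows at once from (3), (4) and (P).

In case (b), taking the second argument in (U) to be $\mathbf 1$ gives $f(y^2)=f(y)^2$. For $y,z\in A_x$ we have $(yz)^2=U_y(z^2)$, and so

$$
f(yz)^2=f(y)^2f(z)^2.
$$

Fix $\tau$ and put $G(w)=f(1-we^{\tau x})$. By (3) and (4), $G(w)^2=F_\tau(w)^2$.

By Proposition 6(1), the quotient $G/F_\tau$ is continuous on the connected set $0<|w|<e^{-\rho|\tau|}$. It takes values in $\{1,-1\}$ and tends to $1$ as $w\to0$. Hence $F_\tau(w)=G(w)\in\sigma(1-we^{\tau x})$.

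**Step 4: conclusion.** The element $we^{\tau x}$ is invertible, so $1\notin\sigma(1-we^{\tau x})$. Thus no $F_\tau$ takes the value $1$.

Proposition 6 gives $m(a)=1$ for $|a|\ge\rho$. This contradicts the definition of $r$, since $\rho<r$. Therefore (2) holds for $a\ne0$, and by continuity it also holds for $a=0$. ∎

## 5. Algebras with a bounded approximate identity

We now finish the proof of Theorem 1. Suppose that $A$ has no unit and has a bounded approximate identity $(e_i)_{i\in\Lambda}$. Let $A^\#=\mathbb C\mathbf 1\oplus A$ be its unitization, and let $\varepsilon:A^\#\to\mathbb C$ be the character with kernel $A$.

We may assume $f\not\equiv0$. By Section 4, it suffices to extend $f$ to a continuous spectral function on $A^\#$ satisfying the same identity.

**Step 1: congruences of nets.** Let $B$ be the algebra of bounded nets in $A^\#$ indexed by $\Lambda$, with pointwise operations and the supremum norm. Identify $A^\#$ with the constant nets. Put

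$$
N=\{d\in B:\ d_ix\to0\text{ and }xd_i\to0\text{ for all }x\in A\}.
$$

This is a closed subspace of $B$. It contains $(\mathbf 1-e_i)$ and every bounded net tending to $0$. Consequently $A^\#N+NA^\#\subset N$.

We claim that $NN\subset N$. This is clear in the associative case. In the Jordan case, replace $x$ by $x+td$ in the Jordan identity $(x^2y)x=x^2(yx)$, compare the coefficients of $t$, and set $y=d$. The result is

$$
x^2d^2=2((xd)d)x+(x^2d)d-2(xd)^2.
$$

Hence $x^2d_i^2\to0$ for $x\in A$ and $d\in N$. The squares span a dense subspace of $A$, because

$$
\tfrac14\big((x+e_i)^2-(x-e_i)^2\big)=xe_i\to x.
$$

As $d^2$ is bounded, it follows that $d^2\in N$. Polarization proves the claim.

Thus $N$ is an ideal of the subalgebra $A^\#+N$. We write $\equiv$ for congruence modulo $N$ in this subalgebra. Congruences can be added and multiplied. Since $N$ is closed, we also have $e^d\equiv\mathbf 1$ for $d\in N$.

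**Step 2: the extension.** Choose $a\in A$ with $f(a)\ne0$. Define a bounded linear map $T:A^\#\to A$ and a number $\kappa\neq0$ by

$$
Ty=ay,\quad\kappa=f(a)\quad\text{under (M)},\qquad\quad Ty=U_ay,\quad\kappa=f(a)^2\quad\text{under (U)}.
$$

Then $\tilde f(y)=f(Ty)/\kappa$ is a continuous extension of $f$ to $A^\#$. For $d\in N$ we have $Td_i\to0$. Therefore

$$
f(z_i)\to\tilde f(y)\quad\text{whenever $z$ is a bounded net in $A$, $y\in A^\#$ and $z\equiv y$.}\tag{5}
$$

Every $y=\lambda+x\in A^\#$ is congruent to such a net, namely $(\lambda e_i+x)$. If $z\equiv y$ and $z'\equiv y'$, then $zz'\equiv yy'$ and $U_zz'\equiv U_yy'$. Passing to the limit by (5) shows that $\tilde f$ satisfies the same identity, (M) or (U), as $f$.

Since $a=\mathbf 1a=U_{\mathbf 1}a$ and $f(a)\neq0$, we have $\tilde f(\mathbf 1)\ne0$. If $y$ is invertible, then $\mathbf 1=yy^{-1}$, and also $\mathbf 1=U_yp$ for some $p$. Hence $\tilde f$ does not vanish at invertible elements.

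**Step 3: the extension is spectral.** Suppose that $y\in A^\#$ and that $w=\tilde f(y)$ is not in $\sigma(y)$. Then $v=w-y$ is invertible, so $\varepsilon(v)\ne0$. Also $w\ne0$, since otherwise $y$ would be invertible with $\tilde f(y)=0$.

Choose $c\in\mathbb C$ with $e^{2c}\varepsilon(v)=w$, and put

$$
p_i=\exp\big(c(\mathbf 1-e_i)\big),\qquad b_i=U_{p_i}v,\qquad z_i=w-b_i.
$$

These nets are bounded. We have $\varepsilon(b_i)=e^{2c}\varepsilon(v)=w$, so $z_i\in A$. Since $p\equiv\mathbf 1$, we have $z\equiv w-v=y$. By (5),

$$
f(z_i)\to w.
$$

On the other hand, (F3) shows that $b_i$ is invertible with inverse $U_{p_i^{-1}}v^{-1}$. These inverses are bounded in norm by a constant $K$. Since $f$ is spectral,

$$
w-f(z_i)\in\sigma(w-z_i)=\sigma(b_i).
$$

By (F3) and (F1), $|w-f(z_i)|\ge1/K$ for all $i$. This is a contradiction.

Hence $\tilde f$ is spectral. By Section 4 it is a character, and Theorem 1 follows. ∎

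## 6. The counterexample

We prove Theorem 3. Write $D=D_1$. For $h\in A_0$ we have $\sigma(h)=h(\overline D)$.

We use Schottky's theorem [5, Chapter XII, §3] in the following form. There is an absolute constant $S$ such that, if $G$ is holomorphic on $D_{1/2}$, omits $0$ and $1$, and has $|G(0)|\le1$, then $|G(z)|\le S$ for $|z|\le1/4$. Put

$$
C=2\pi(2S+1)+1.
$$

Fix a continuous function $\eta:[0,1]\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[3/4,1]$. For nonzero $h\in A_0$, counting zeros with multiplicity, define

$$
\nu(h)=\sum_{a\in D,\ h(a)=0}\eta(|a|),\qquad
M(h)=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|h(e^{i\theta}/4)|\,d\theta\Big).
$$

Set

$$
f(h)=e^{-C\nu(h)}M(h),\qquad f(0)=0.
$$

Then $0<f(h)\le\|h\|_\infty$ for $h\neq0$.

**Multiplicativity.** For nonzero $h,k$ we have $\nu(hk)=\nu(h)+\nu(k)$ and $M(hk)=M(h)M(k)$. So $f$ satisfies (M), and hence also (U).

**Continuity.** Continuity at $0$ follows from $f(h)\le\|h\|_\infty$.

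Let $h_\ell\to h\ne0$. Choose $r\in(3/4,1)$ such that $h$ has no zeros on $|z|=r$. Write $h(z)=q(z)\prod_j(z-a_j)$, where the $a_j$ are the zeros of $h$ in $D_r$. Jensen's formula gives

$$
f(h)=|q(0)|\prod_j e^{-C\eta(|a_j|)}\max\{|a_j|,1/4\}.\tag{6}
$$

By Hurwitz's theorem, for large $\ell$ the function $h_\ell$ has the same number of zeros in $D_r$, and they can be ordered so as to converge to the $a_j$. The corresponding quotients $q_\ell$ converge to $q$ uniformly on $|z|=r$, hence also at $0$. Now (6) gives $f(h_\ell)\to f(h)$.

**The spectral condition.** This is clear for $h=0$. Let $h\ne0$ and $w\notin h(\overline D)$. We show that $f(h)<|w|$. In particular $f(h)\neq w$ for every such $w$, which means that $f(h)\in h(\overline D)$.

Since $h(0)=0$, we have $w\ne0$. We can write

$$
h=w(1-e^g),
$$

with $g$ holomorphic on $D$ and $g(0)=0$. Let $n$ be the number of zeros of $h$ in $D_{1/2}$, so that $1\le n\le\nu(h)$.

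The zeros of $h$ are exactly the points where $g\in2\pi i\mathbb Z$. As $g(0)=0$, the function $g$ takes at most $n-1$ nonzero values from $2\pi i\mathbb Z$ on $D_{1/2}$. Hence there are $j,k\in\{1,\dots,n\}$ such that $g$ omits $2\pi ij$ and $-2\pi ik$ on $D_{1/2}$. The function

$$
G=\frac{g+2\pi ik}{2\pi i(j+k)}
$$

omits $0$ and $1$ there, and $G(0)=k/(j+k)\in(0,1)$.

Schottky's theorem gives $|g(z)|\le2\pi(2S+1)n=(C-1)n$ for $|z|\le1/4$. Consequently

$$
M(h)\le\max_{|z|=1/4}|h(z)|\le2|w|e^{(C-1)n}<|w|e^{Cn}\le|w|e^{C\nu(h)}.
$$

Thus $f(h)<|w|$, as required.

**Nonlinearity.** A nonzero complex-linear functional takes non-real values on every nonempty open set, whereas $f$ is real-valued. The zero functional agrees with $f$ only at $0$. This proves Theorem 3. ∎

**Remark.** Let $I_p$ be the maximal ideal of the disc algebra at a point $p\in\overline D$. If $|p|<1$, then $I_p$ is isometrically isomorphic to $A_0$. If $|p|=1$, then $I_p$ has the bounded approximate identity $1-((1+\bar pz)/2)^n$. So all continuous multiplicative spectral functions on $I_p$ are linear if and only if $|p|=1$.
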